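\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}

\begin{document}

\title{On Primitive Pseudoperfect Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A natural number is pseudoperfect if it is a sum of distinct proper divisors of itself, and it is primitive if no proper divisor has this property. We show that at most $x\exp(-c(\log\log x)^2/\log\log\log x)$ primitive pseudoperfect numbers lie below $x$. The bound holds uniformly when the target $n$ is replaced by $\alpha n$, for a class of rationals $\alpha$, and we show that in this uniform version the exponent $2$ is best possible. We deduce asymptotic formulae for the counts of pseudoperfect and of weird numbers, with errors saving more than any power of $\log x$.
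\end{abstract}

\section{Introduction}

Write $\sigma(n)$ for the sum of the divisors of $n$, and call $n$ \emph{nondeficient} if $\sigma(n)\ge 2n$. Following Sierpi\'nski \cite{Si}, call $n$ \emph{pseudoperfect} if some of its proper divisors add up to $n$. A nondeficient number which is not pseudoperfect is \emph{weird}. The pseudoperfect numbers for which boundedly many divisors are left out were introduced by Pollack and Shevelev \cite{PoSh} and counted more precisely by Cohen, Cordwell, Epstein, Kwan, Lott and Miller \cite{CCEKLM}. They have density zero, whereas the pseudoperfect numbers and the weird numbers each have positive density \cite{Er2, BeEr}. Recently Larsen \cite{La} and Hisamoto \cite{Hi} showed that $n$ is pseudoperfect as soon as $\sigma(n)/n$ is large enough.

Multiples of pseudoperfect numbers are pseudoperfect, so the whole class is governed by its \emph{primitive} members, those with no pseudoperfect proper divisor. The same is true of nondeficient numbers, and Erd\H{o}s \cite{Er1} proved in 1935 that the number of primitive nondeficient $n\le x$ lies between two quantities of the form
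\begin{equation}\label{erdos}
x\exp\big(-c\sqrt{\log x\log\log x}\big);
\end{equation}
see \cite{Av} for better constants. His method rests on the fact that $\sigma(n)/n$ is very near $2$ for such $n$, which has no analogue for pseudoperfect numbers. Benkoski and Erd\H{o}s \cite{BeEr} asked whether the reciprocals of the primitive pseudoperfect numbers have a convergent sum (Problem 469 in \cite{Bl}), and expected their count to be $O(x/(\log x)^A)$ for every $A$. Our concern is the actual size of the saving. Theorem \ref{upper} implies both statements, and what we claim as new is the rate.

It is useful to let the target vary. For a rational $\alpha\in(0,1]$, say that $n$ is \emph{$\alpha$-pseudoperfect} if $\alpha n$ is a sum of distinct proper divisors of $n$. Equivalently, $\alpha$ is a sum of reciprocals of distinct divisors $e>1$ of $n$. Let $\cP(\alpha;x)$ be the set of such $n\le x$ having no $\alpha$-pseudoperfect proper divisor. An integer is \emph{$G$-dense} if the ratios of its consecutive divisors are at most $G$. Let $\cA(x)$ be the set of rationals in $(0,1]$ whose denominator is $4$-dense and at most $(\log x)^{200}$. Note that $1\in\cA(x)$.

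\begin{thm}\label{upper}
There is an absolute constant $c>0$ such that for all large $x$ and all $\alpha\in\cA(x)$,
\begin{equation}
\#\cP(\alpha;x)\ \le\ x\exp\left(-c\,\frac{(\log\log x)^2}{\log\log\log x}\right).
\end{equation}
In particular, this bounds the number of primitive pseudoperfect numbers up to $x$.
\end{thm}

One might expect that the truth is as small as \eqref{erdos}. Our second result shows that, uniformly in $\alpha$, it is not, and that Theorem \ref{upper} is sharp apart from the factor $\log\log\log x$.

\begin{thm}\label{lower}
There is an absolute constant $C$ such that for every large $x$, some $\alpha\in\cA(x)$ has $\#\cP(\alpha;x)\ge x\exp(-C(\log\log x)^2)$. Hence
\begin{equation}
\max_{\alpha\in\cA(x)}\#\cP(\alpha;x)\ =\ x\exp\left(-(\log\log x)^{2+o(1)}\right).
\end{equation}
\end{thm}

The $\alpha$ in Theorem \ref{lower} depends on $x$. We do not prove a matching lower bound for $\alpha=1$.

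The last result returns to the pseudoperfect numbers themselves.

\begin{thm}\label{count}
Let $\delta$ be the density of the pseudoperfect numbers. For some $c>0$, the number of them up to $x$ is
\begin{equation}
\delta x+O\left(x\exp\left(-c\,\frac{(\log\log x)^2}{\log\log\log x}\right)\right).
\end{equation}
The same holds for the weird numbers, with their density in place of $\delta$.
\end{thm}

\subsection{Outline}
Section \ref{prep} contains the lemmata used throughout, and Section \ref{discuss} describes the method and makes the first reductions. Theorems \ref{lower}, \ref{upper} and \ref{count} are proved in Sections \ref{prooflower}, \ref{proofupper} and \ref{proofcount}, in that order.

\subsection{Notations}
\begin{itemize}
\item The number $x$ is large and $\alpha\in\cA(x)$. Implied constants are absolute. The letters $p,q$ denote primes, and $P,Q,J$ denote powers of $2$ outside Lemma \ref{sieve}.
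\item We put
\begin{gather*}
L=\log x,\quad \ell=\log L,\quad K=\ell^2,\quad G=\ell^4,\quad \kappa=\frac{\log 2}{\log 3G},\quad Z=\exp(\ell^3),\\
B=\exp(L^{1/40}),\quad \varepsilon=\exp(-L^{1/25}),\quad \eta=L^{-1/100},\quad H=\lfloor L^{1/5}\rfloor .
\end{gather*}
\item The \emph{weight} of a set of natural numbers is the sum of their reciprocals.
\item The $y$-smooth part of $n$ is its largest divisor with no prime factor above $y$. A \emph{prefix} of $n$ is its $y$-smooth part for some $y$. The number of distinct prime factors of $n$ is $\omega(n)$.
\item For a finite set $\cD$ of natural numbers, $s(\cD)$ is the sum of its elements and $\Sigma(\cD)$ is the set of its subset sums, including $0$.
\item $\Div(m)$ is the set of divisors of $m$, and
\[
S(m)=\Sigma(\Div(m)),\qquad U(m)=\alpha m-\Sigma(\Div(m)\setminus\{m\}).
\]
\item The \emph{random subset sum} of $\cD$ is the sum of a uniformly random subset. For a random integer $X$ we put $\varphi_X(\theta)=\mathbb{E}\,e^{2\pi i\theta X}$, and $X^\circ$ is the difference of two independent copies of $X$. The distance from $\theta$ to the nearest integer is $\|\theta\|$.
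\end{itemize}

\section{Preparations}\label{prep}

The number $m$ is $\alpha$-pseudoperfect exactly when $0\in U(m)$. If $p\nmid m$, then sorting the divisors of $mp$ according to whether $p$ divides them, as in \cite{PoSh, CCEKLM}, gives
\begin{equation}\label{rec}
S(mp)=S(m)+pS(m),\qquad U(mp)=pU(m)-S(m).
\end{equation}

We start with the large sieve and with a criterion for dense divisors.

\begin{lem}\label{sieve}
Let $F$ be a nonempty subset of $N$ consecutive integers, and let $F(p,a)$ count its elements congruent to $a$ modulo $p$. Then
\[
\sum_{p\le Q}p\sum_{a\bmod p}\left(F(p,a)-\frac{\#F}{p}\right)^2\ \le\ (N+Q^2)\,\#F .
\]
In particular, if $F$ misses $\nu(p)$ classes modulo $p$, then $\sum_{p\le Q}\nu(p)/p\le (N+Q^2)/\#F$.
\end{lem}
\begin{proof}
See \cite{MV}.
\end{proof}

\begin{lem}\label{dense}
Let $y\ge2$. An integer $m$ is $y$-dense if and only if each prime $p\mid m$ is at most $y$ times the $(p-1)$-smooth part of $m$.
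\end{lem}
\begin{proof}
See \cite{Te}.
\end{proof}

\begin{lem}\label{chain}
Let $m$ be $G$-dense and $1\le y_1\le y_2\le m$. There is a set $\cE(m;y_1,y_2)\subset\Div(m)\cap[y_1,y_2]$, of sum at most $3y_2/2$, such that the random subset sum $X$ of any finite set containing it satisfies
\[
\Prob(|X^\circ|\le y)\ll (y/y_2)^{\kappa}\quad(y\ge y_1),\qquad
\Prob(r\mid X^\circ)\ll (y_1/y_2)^{\kappa}\quad(r>3y_2/2).
\]
In particular, $\#S(m)\gg m^\kappa$.
\end{lem}
\begin{proof}
Let $d_1$ be the largest divisor of $m$ up to $y_2$, let $d_{j+1}$ be the largest divisor up to $d_j/3$, and keep the terms which are at least $y_1$. We have $d_j\ge y_2(3G)^{-j}$ as long as the right side is at least $1$. For $y_1\le y\le y_2$ put $h=\lfloor\log(y_2/y)/\log 3G\rfloor$. The $2^h$ subset sums of $d_1,\dots,d_h$ are $y$-separated and lie in $[0,3y_2/2]$. Both bounds follow on conditioning on all the other random choices. Finally, $1/\#S(m)\le\Prob(X^\circ=0)$ for the random subset sum of $\Div(m)$.
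\end{proof}

Fix a nonnegative Schwartz function $\psi$ with $\psi\ge1$ on $[-2,2]$ whose Fourier transform is supported in $[-1,1]$.

\begin{lem}\label{average}
For a random integer $X$ and real $\theta$,
\[
\int_0^1|\varphi_X(\tau\theta)|^2\,d\tau\ll\Prob(|\theta X^\circ|\le1),\qquad
\sum_{Q<q\le2Q}|\varphi_X(q\theta)|^2\ll Q\,\Prob(\|\theta X^\circ\|\le 1/Q).
\]
\end{lem}
\begin{proof}
Insert the weight $\psi(\tau)$ or $\psi(q/Q)$, and extend to all reals or all integers. Then use $|\varphi_X|^2=\varphi_{X^\circ}$, together with Poisson summation in the second case.
\end{proof}

The next lemma is the only place, apart from \eqref{rec}, where we use a representation of $\alpha$.

\begin{lem}\label{remainder}
Let $n\in\cP(\alpha;x)$ with $\omega(n)\le K$, and fix a set $E$ of divisors $e>1$ of $n$ with $\alpha=\sum_{e\in E}1/e$. Let $m<n$ be a prefix of $n$, let $p$ be the least prime factor of $n/m$, and put $\gamma(m)=\sum_{e\in E,\,e\nmid m}1/e$. Then
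\[
m\gamma(m)\in U(m),\qquad 0<\gamma(m)\le G/p,\qquad p\le Gm .
\]
In particular, every prefix of $n$ is $G$-dense.
\end{lem}
\begin{proof}
The first statement is clear, and $\gamma(m)>0$ by primitivity. Each $e$ in the sum is a multiple of a prime factor of $n/m$. Hence $\gamma(m)\le (K/p)\,\sigma(n)/n\le G/p$, as $\sigma(n)/n\ll\ell$.

The denominator $b$ of $\alpha$ divides $n$. If $b\mid m$, then $m\gamma(m)$ is a positive integer, so $p\le Gm$. Otherwise, the least prime factor of $b$ not dividing $m$ is at least $p$, and it is at most $4m$ by Lemma \ref{dense}.
\end{proof}

\begin{lem}\label{rare}
Suppose that to each $m$ is attached a set $\cQ(m)$ of primes of weight at most $w$. Consider the $n\le x$ with $\omega(n)\le K$ for which there are at least $r$ pairs $(m,p)$ such that $p\in\cQ(m)$ and both $m$ and $mp$ are prefixes of $n$. These $n$ have weight at most $2L\,((K+1)w)^r$.
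\end{lem}
\begin{proof}
Remove $r$ such primes from $n$. The possible quotients have weight at most $2L$. Restore the primes in increasing order. Each one lies in $\cQ(m)$ for one of the at most $K+1$ prefixes $m$ of the number built so far.
\end{proof}

\section{Outline of Theorems \ref{upper} and \ref{lower}}\label{discuss}

We build $n$ by adjoining its primes in increasing order. By Lemma \ref{remainder}, the logarithm of the prefix can do little more than double at each step, so there are $\gg\ell$ steps. If the new prime $p$ is about as large as the prefix $m$, then it is confined to a set of weight about $1/\log m$. If this happens at every step, the total weight is $\exp(-O(\ell^2))$. Theorem \ref{lower} is proved by showing that such chains of primes occur.

For Theorem \ref{upper} we must show that the other chains are rare. When $p$ is much smaller than $m$, the two summands of $S(m)+pS(m)$ overlap. After $O(\log\ell)$ suitably spaced overlaps we find, at many scales, sets of divisors whose subset sums nearly fill a fairly long interval. Every element of $S(m)$ lies in a translate of each of these sets of subset sums. So, close to any prime $p$ for which $mp$ narrowly fails to be $\alpha$-pseudoperfect, there is at each of these scales an interval in which almost no prime fails. A set with so many holes is very small.

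The averaging over primes is modelled on Kaufman's proof \cite{Ka} of Marstrand's projection theorem, and the last step is the usual estimate for a porous set. The count of congruent pairs in Section \ref{size} is that of Gallagher's larger sieve \cite{Ga}.

\begin{defi}
A set is \emph{negligible} if its weight is $O(\exp(-c\ell^2/\log\ell))$ for some absolute $c>0$.
\end{defi}

For Theorem \ref{upper} it is enough to show that $\cP(\alpha;x)\cap(\sqrt x,x]$ is negligible. The $n\le x$ with $\omega(n)>K$ have weight at most $\sum_{r>K}(\ell+O(1))^r/r!\ll e^{-K}$. Those whose squarefull part exceeds $Z$ have weight $O(L/\sqrt Z)$. We discard both sets.

For each remaining $n$, let $m_0$ be its $\exp(\ell^{10})$-smooth part, and let $p_1<p_2<\cdots$ be its other prime factors. These occur to the first power. Put
\[
m_i=m_0p_1\cdots p_i,\qquad L_i=\log m_i,\qquad j_i=m_i\gamma(m_i).
\]
We consider only indices with $L_i\le L^{3/4}$. Lemma \ref{remainder} gives $\ell^{10}/2\le L_0\le2\ell^{12}$ and
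\begin{equation}\label{double}
L_{i+1}\le 2L_i+\log G,\qquad \log p_{i+1}\ge \frac{L_i}{2K}\quad\text{if }L_i\ge L^{1/100}.
\end{equation}
In particular $m_{i+1}<n$. The denominator of $\alpha$ divides $m_0$, so $j_i$ is an integer, and
\begin{equation}\label{carry}
j_i\in U(m_i),\qquad 1\le j_i\le Gm_i/p_{i+1},\qquad p_{i+1}j_i-j_{i+1}\in S(m_i).
\end{equation}

\begin{defi}
A property of $p_{i+1}$ is \emph{typical} if, for each value of $m_i$, it fails for only $O(P/\sqrt Z)$ possible values of $p_{i+1}$ in each interval $(P,2P]$. An index $i$ is \emph{narrow} if $L_i\ge L^{1/100}$ and $\log(m_i/p_{i+1})\le L_i^{9/10}$.
\end{defi}

By Lemma \ref{rare} with $r=1$, we may assume that a typical property holds at every index.

If $i$ is narrow, then $L_i-L_i^{9/10}\le\log p_{i+1}\le L_i+\log G$. By Mertens' theorem these primes have weight $O(L^{-1/1000})$. So by Lemma \ref{rare} we may also assume that
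\begin{equation}\label{narrow}
\text{at most }\ \frac{\ell}{200\log\ell}\ \text{ indices are narrow.}
\end{equation}

\section{Proof of Theorem \ref{lower}}\label{prooflower}

In this section, $m_i$ and $p_i$ refer to the numbers constructed below.

\subsection{Gaps and edges}

Choose $r$ with $21\ell\le 0.6L/2^{r+1}<42\ell$, so that $r\le1.45\ell$. Then choose $N=2^{a+1}-1$ with $\log N=0.6L/2^{r+1}+O(1)$. Thus $L^{20}\le N\le L^{50}$. By \cite{Hu} there is a prime $p_0$ with $N+2\le p_0\le N+N^{3/5}$. Put $m_0=2^ap_0$.

We consider sequences $m_{i+1}=m_ip_{i+1}$ $(0\le i<r)$ with
\begin{equation}\label{range}
0.7\,\sigma_i<p_{i+1}\le0.8\,\sigma_i,\qquad\text{where }\sigma_i=\sigma(m_i).
\end{equation}
Then $\log\sigma_i=2^{i+1}(\log N+O(1))$ and $\sigma_i\le3m_i$, so $m_r=x^{0.6+o(1)}$. Write $S_i=S(m_i)$. We have $S_0=\{0,\dots,N\}+p_0\{0,\dots,N\}$.

First, $S_i$ has few gaps. For $0\le y\le\sigma_i$,
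\begin{equation}\label{gaps}
\#\{0\le z\le y: z\notin S_i\}\le\beta_iy,\qquad\text{where }\beta_i=6^iN^{-2/5}\le L^{-5}.
\end{equation}
This is clear for $i=0$. If $z=p_{i+1}c+f\notin S_{i+1}$ with $0\le f<p_{i+1}$, then $c\notin S_i$ or $f\notin S_i$. This gives the bound $3\beta_iy$ for $y\le\sigma_{i+1}/2$. The symmetry $z\mapsto\sigma_{i+1}-z$ then gives $6\beta_iy$ in general.

Call $z$ an \emph{edge} of $S_i$ if $z\notin S_i$ and $z-1\in S_i$. Let $E_i$ be the set of edges in $(0.35\sigma_i,0.65\sigma_i)$. By \eqref{range}, no other integer in $[0,\sigma_i]$ is congruent modulo $p_{i+1}$ to a given $f\in E_i$. Therefore
\begin{equation}\label{edge}
f\in E_i,\ c\in S_i\quad\Longrightarrow\quad p_{i+1}c+f\text{ is an edge of }S_{i+1}.
\end{equation}
The set $E_0$ consists of the $z\equiv N+1\pmod{p_0}$ in its range. Applying \eqref{edge} with $0.36\sigma_i<c<0.64\sigma_i$, we obtain by induction
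\[
\#E_i\ge\epsilon_i\sigma_i,\qquad\text{where }\epsilon_i=\frac{1}{5\cdot4^iN}.
\]

\subsection{Prime edges}

For $i\ge1$, call $m_i$ \emph{fertile} if at least $c_0\epsilon_{i-1}\sigma_i/\log\sigma_i$ primes in the range \eqref{range} are edges of $S_i$. Here $c_0>0$ is a small absolute constant.

\begin{lem}\label{fertile}
Given $m_i$ with $0\le i<r$, the number $m_iq$ is fertile for all but $O(\epsilon_i^{-1}\log\sigma_i)$ primes $q$ in the range \eqref{range}.
\end{lem}
\begin{proof}
Cut $(0,\sigma_i^2]$ into $100$ equal intervals $I$. Each contains $\pi(I)\asymp\sigma_i^2/\log\sigma_i$ primes, and we apply Lemma \ref{sieve} to these primes. Suppose that fewer than $\pi(I)\#E_i/(2q)$ of them lie in the classes $E_i$ modulo $q$. By Cauchy--Schwarz, $q$ then contributes at least $\pi(I)^2\#E_i/(4q)$ to a sum which is $O(\sigma_i^2\pi(I))$. So only $O(\epsilon_i^{-1}\log\sigma_i)$ primes $q$ have this property for some $I$.

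For any other $q$, take $I\subset(0.7\sigma(m_iq),0.8\sigma(m_iq)]$. It contains $\gg\sigma_i\#E_i/\log\sigma_i$ primes $qc+f$ with $f\in E_i$ and $0\le c\le\sigma_i$. By \eqref{gaps}, at most $L^{-5}\sigma_i\#E_i$ of them have $c\notin S_i$. The others are edges by \eqref{edge}.
\end{proof}

\subsection{The count}

Since $\sigma_0\asymp N^2$, Lemma \ref{fertile} lets us fix $p_1$ with $m_1$ fertile. Fix also an odd $f\in E_0$. It is coprime to $m_1$, and $m_1\le N^4$ is $4$-dense. Thus $\alpha=f/m_1$ lies in $\cA(x)$. By \eqref{edge}, $f$ is an edge of $S_1$. Hence
\begin{equation}\label{alive}
0\notin U(m_i),\qquad 1\in U(m_i)
\end{equation}
holds for $i=1$. If $p_{i+1}$ is an edge of $S_i$, then \eqref{alive} passes from $i$ to $i+1$, by \eqref{rec} and $2p_{i+1}>\sigma_i$.

Let $1\le i<r$ and let $m_i$ be fertile. As $\sigma_i\ge(N^2/2)^{2^i}$, Lemma \ref{fertile} shows that at least half of the prime edges $p_{i+1}$ in the range \eqref{range} make $m_{i+1}$ fertile. These primes have weight at least $L^{-60}$. So the numbers $m_r$ reached in this way have weight at least
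\[
L^{-200-60r}\ge\exp(-100\ell^2).
\]

For each of them, \eqref{gaps} shows that $\gg x/(m_rL)$ primes $p\in(x/2m_r,x/m_r]$ lie in $S_r$. Here $p=x^{0.4+o(1)}>p_r$. The number $n=m_rp$ is $\alpha$-pseudoperfect by \eqref{rec} and \eqref{alive}.

It remains to check that $n$ is primitive. Let $n'\in\cP(\alpha;x)$ divide $n$. Then $m_1\mid n'$, and $p\mid n'$ by \eqref{alive}. Suppose that $p_{i+1}$ is the first prime missing from $n'$, where $1\le i<r$. Then $m_i$ is a prefix of $n'$, and the next prime factor of $n'$ exceeds $m_i^{5/4}>Gm_i$. This contradicts Lemma \ref{remainder}. Thus $n'=n$, and $\#\cP(\alpha;x)\gg xL^{-1}\exp(-100\ell^2)$. The second assertion of the theorem follows from this and Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{upper}}\label{proofupper}

We return to the notation of Section \ref{discuss}. Each lemma below holds after discarding a negligible set of $n$. Whenever sets of divisors of a prefix are chosen, we fix the choice so that it depends only on that prefix and on the stated parameters.

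\subsection{The number of subset sums}\label{size}

\begin{lem}\label{fat}
For each $i$ and each real $W\in[0,m_i]$, there is a set $\cF\subset\Div(m_i)$ with $s(\cF)\le W$ and $\#\Sigma(\cF)\ge W/B$.
\end{lem}
\begin{proof}
Write $S=S(m_i)$ and $p=p_{i+1}$. Two properties are typical:
\begin{itemize}
\item[(a)] $S$ occupies at least $\min(\#S,p)/(4Z)$ classes modulo $p$;
\item[(b)] $p\nmid s+y$ whenever $s\in S$ and $1\le y\le p/(Z\#S)$.
\end{itemize}
Indeed, a positive integer up to $x^2$ has $O(L)$ prime factors. So (b) fails for $O(LP/Z)$ primes in $(P,2P]$. For the same reason, only $O(LP/Z)$ of these primes admit more than $Z(\#S)^2/P$ congruent pairs of distinct elements of $S$. For the others, (a) follows by Cauchy--Schwarz.

Put
\[
A_i=\log\#S(m_i),\quad v_i=\log p_{i+1},\quad g_i=L_i-v_i,\quad e_i=\max(0,v_i-A_i),
\]
and $z=2\ell^3$. Then $g_i\ge-z$. From (a) and \eqref{rec}, and from (b) and \eqref{carry}, we get respectively
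\begin{equation}\label{growth}
A_{i+1}\ge A_i+v_i-e_i-z,\qquad e_i\le g_{i+1}+z.
\end{equation}
Define $a_0=1$, $a_{i+1}=a_i+v_i-e_i$ and $D_i=L_i-a_i$. Thus $D_{i+1}=D_i+e_i$. Lemma \ref{chain} gives $A_0\ge\ell^9$, so $A_i\ge a_i+z$ for all $i$.

Suppose that $e_i>0$. Then
\begin{equation}\label{short}
a_{i+1}=a_i+A_i\ge2a_i,\qquad e_i\le D_i-g_i-z\le D_i.
\end{equation}
If also $e_{i+1}>0$, then \eqref{short} and \eqref{growth} give $e_{i+1}\le D_{i+1}-e_i=D_i$. Hence $D_{i+2}\le3D_i$ and $a_{i+2}\ge4a_i$. If instead $e_{i+1}=0$, then $D_{i+2}\le2D_i$ and $a_{i+2}\ge2a_i+v_i\ge3a_i$. In both cases $D_i/a_i^{4/5}$ does not increase from $i$ to $i+2$. When $e_i=0$, it does not increase from $i$ to $i+1$. It follows that
\[
D_i\le2L_0L_i^{4/5}.
\]
Consequently, if $L_i\ge L^{1/100}$ and $e_i>0$, then $g_i<D_i\le L_i^{9/10}$, and $i$ is narrow. By \eqref{narrow} and \eqref{short},
\[
D_i\le3L^{1/100}\,2^{\ell/(200\log\ell)}\le L^{1/60}\qquad\text{for all }i.
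\]

It now suffices to find $\cF$ with $s(\cF)\le W$ and $\#\Sigma(\cF)\ge W\exp(-D_i-1-iz)$. For $i=0$ the empty set will do. To pass from $m_i$ to $m_ip$, suppose first that $W\le2\sigma(m_i)$. Then use the set for $m_i$ and $\min(W,m_i)$, which loses a factor $O(\ell)$. Otherwise, use $\Div(m_i)\cup p\cF'$, where $\cF'$ is the set for $m_i$ and $W/(2p)$. By (a), this loses a factor at most $8Ze^{e_i}$.
\end{proof}

\begin{lem}\label{cover}
Suppose that $L_i\ge L^{1/2}$ and $i$ is not narrow. Put $p=p_{i+1}$ and $W_i=B^{4(K+1-i)}$. There is a set $\cF\subset\Div(m_i)$ with $s(\cF)\le pW_i$ such that $\Sigma(\cF)$ misses at most $pB^2/W_i$ classes modulo $p$.
\end{lem}
\begin{proof}
Let $P<p\le2P$. Then $PW_i\le\min(m_i,P^2)$. Take $\cF$ from Lemma \ref{fat} with $W=PW_i$. Lemma \ref{sieve} gives $\sum_{p\le2P}\nu(p)/p\le6PB/W_i$. So the conclusion fails for at most $6P/B$ primes, and it is typical.
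\end{proof}

\subsection{Subset sums with a smooth distribution}

Put $t=\lceil6/\kappa\rceil$, so that $t\le36\log\ell$.

\begin{lem}\label{smooth}
There is a prefix $M$ with $\log M\le3L^{1/3}$ which determines the following data: a number $V$ with $\exp(L^{1/4}/(2K))\le V\le M$, a set $\cU\subset\{1,\dots,H\}$ of size at least $H/2$, and sets $\cC_u\subset\Div(M)$ for $u\in\cU$.

Write $V_u=e^{-u}V$, and let $X_u$ be the random subset sum of $\cC_u$. The elements of $\cC_u$ exceed $\exp(L^{1/5})$, we have $s(\cC_u)\le2tV_u$, and
\begin{gather}
\int_{|\xi|\le e^H}|\varphi_{X_u}(\xi/V_u)|^2(1+|\xi|)^4\,d\xi\ \le\ L^{1/1000},\label{sobolev}\\
\Prob(|X_u^\circ|\le2V_ue^{-H})\ \ll\ e^{-\kappa H}.\label{spread}
\end{gather}
\end{lem}
\begin{proof}
Put $\lambda=\exp(\ell/(10^5\log\ell))$, so that $\lambda^t\le L^{1/2000}$. We go through the indices with $L^{1/4}\le L_i\le L^{1/3}$ in order, and stop when $t$ of them have been accepted. After $a$ acceptances we have a number $V$ and sets $\cC_u$ for $1\le u\le H$, and we put
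\[
\Phi=\frac1H\sum_{u=1}^H\int_{|\xi|\le e^H}|\varphi_{X_u}(\xi/V_u)|^2(1+|\xi|)^{a\kappa-2}\,d\xi .
\]
Initially $V=1$, the sets are empty, and $\Phi\le2$.

Skip the index $i$ if $L_i<\lambda\log V$. Otherwise let $q=p_{i+1}\in(Q,2Q]$, and reject $i$ if $\log q>(1-1/\lambda)L_i$. If $i$ is not rejected at this point, then $qV\le m_i$, and we may form
\[
\cE_u=\cE(m_i;\,e^{-H}QV_u,\,QV_u).
\]
Its elements exceed $\exp(L^{1/5})$ by \eqref{double}. Let $\Phi(q)$ be the value of $\Phi$ after replacing $a,V,\cC_u$ by
\[
a+1,\qquad qV,\qquad q\cC_u\cup\cE_u.
\]
The union is disjoint because $q\nmid m_i$. If $\Phi(q)\le\lambda\Phi$, accept $i$ and make this replacement. If not, reject $i$.

We bound the weight of the primes $q$ which cause a rejection, given $m_i$. Those of the first kind have weight $O(1/\lambda)$, as $q\le Gm_i$. For the second kind, let $X$ be the random subset sum of $\cE_u$. The replacement multiplies the integrand by $(1+|\xi|)^\kappa F(Q/q)$, where
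\[
F(\tau)=\big|\varphi_X\big(\tau\xi/(QV_u)\big)\big|^2 .
\]
We have $F'\ll|\xi|$. The Brun--Titchmarsh inequality in intervals of length $\sqrt Q$, followed by Lemmas \ref{average} and \ref{chain}, gives
\[
\sum_{Q<q\le2Q}\frac{F(Q/q)}{q}\ \ll\ \frac1{\log Q}\left(\int_{0}^1F(\tau)\,d\tau+\frac{e^H}{\sqrt Q}\right)\ \ll\ \frac{(1+|\xi|)^{-\kappa}}{\log Q}.
\]
Hence $\sum_{Q<q\le2Q}\Phi(q)/q\ll\Phi/\log Q$. Summing over $Q$, the primes which cause a rejection have weight $O(\ell/\lambda)$. By Lemma \ref{rare}, the $n$ with at least $\ell/20$ rejections are negligible.

Suppose that fewer than $t$ indices are accepted. Just after accepting $i$ we have $\log V\le L_i$. So the values $\log L_i$ at skipped indices lie in at most $t$ intervals of length $\log\lambda$. By \eqref{double}, the values $\log L_i$ cross $[\ell/4,\ell/3]$ in steps of at most $1$. There are therefore at least
\[
\ell/12-t\log\lambda-O(t)>\ell/20
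\]
rejections. So we may assume that $t$ indices are accepted.

At the end $\Phi\le2\lambda^t$ and $t\kappa\ge6$, so \eqref{sobolev} holds for at least half of the $u$. Each acceptance adds at most $3/2$ to $s(\cC_u)/V_u$. Lemma \ref{chain}, applied to the last set $\cE_u$, gives \eqref{spread}.
\end{proof}

\subsection{Filling an interval}

Lemma \ref{smooth} controls frequencies near $0$. The next lemma controls the others. Let $M_*$ be the $\exp(L^{1/6})$-smooth part of $n$, and let $X_*$ be the random subset sum of $\Div(M_*)$.

\begin{lem}\label{minor}
If $Q\ge\exp(L^{1/3})$ and $1/Q<|\theta|\le1/2$, then
\[
\sum_{Q<q\le2Q}|\varphi_{X_*}(q\theta)|^2\ll\varepsilon Q .
\]
\end{lem}
\begin{proof}
For $\exp(L^{1/20})\le y\le\exp(L^{1/6})$, the $y$-smooth part of $n$ lies between $y/G$ and $y^{2K}$. Let $M'$ and $M''$ be these parts for $y=\exp(L^{1/20})$ and $y=\exp(L^{1/8})$, and put $r_0=\exp(L^{1/20})/G\le M'$.

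By Lemma \ref{average} we are done if $\Prob(\|\theta X_*^\circ\|\le1/Q)\ll\varepsilon$. Lemma \ref{chain} gives $\Prob(|X_*^\circ|\le M''^2)\ll\varepsilon$. So we may suppose that $\|\theta w\|\le1/Q$ for some integer $w$ with $1\le w\le\sigma(M_*)$. Then
\[
\theta=a/r+\beta,\qquad (a,r)=1,\qquad 2\le r\le\sigma(M_*),\qquad|\beta|\le1/Q .
\]
As $\sigma(M_*)^2<Q/4$, the event $\|\theta X_*^\circ\|\le1/Q$ forces both $r\mid X_*^\circ$ and $|\beta X_*^\circ|\le1/Q$. By Lemma \ref{chain}, it has probability $O(\varepsilon)$ if $r>r_0$ or if $Q|\beta|\ge M''^{-2}$.

In the remaining case we bound each term of the sum. Let $h\mid M''/M'$. Then $hq$ is coprime to $r$, so $\|hqa/r\|\ge1/M'$. Let $d$ be the largest divisor of $M'$ with $d\,\|hqa/r\|\le1/2$. Since $M'$ is $G$-dense, $\|dhqa/r\|\ge1/(2G)$. Also $|dhq\beta|\le2/M''$. Hence $\|dhq\theta\|\ge1/(3G)$.

Each prime of $M''/M'$ at most doubles $\log(Gm)$, where $m$ is the preceding prefix. So the number of choices of $h$ is at least $\log(GM'')/\log(GM')\ge L^{1/15}$. They give distinct divisors $dh$ of $M_*$. Therefore
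\[
|\varphi_{X_*}(q\theta)|^2=\prod_{d\mid M_*}\cos^2(\pi dq\theta)\le\exp(-L^{1/15}/G^2)\le\varepsilon .\qedhere
\]
\end{proof}

\begin{lem}\label{fill}
Suppose that $L_i\ge L^{1/2}$ and $i$ is not narrow. Let $Q<p_{i+1}\le2Q$, and put $R_u=QV_u$ for $u\in\cU$. Then $\exp(L^{1/3})\le R_u\le m_i$.

For each $u\in\cU$ there are a set $\cD_u\subset\Div(m_{i+1})$ with $s(\cD_u)\le\ell R_u$, and an interval $I_u\subset[0,\ell R_u]$ of length $|I_u|=\eta R_u$, such that all but at most $\sqrt\varepsilon\,|I_u|$ integers of $I_u$ lie in $\Sigma(\cD_u)$.
\end{lem}
\begin{proof}
The bounds for $R_u$ follow from \eqref{double} and $\log(m_i/p_{i+1})>L^{9/20}$. Write $q=p_{i+1}$ and $R=R_u$. Take $\cF$ from Lemma \ref{fat} with $W=R$, and put
\[
\cD_u=\cF\cup q\,\cC_u\cup q\Div(M_*).
\]
The union is disjoint, and $s(\cD_u)\le(4t+3)R\le\ell R/2$.

Let $X$ be uniformly distributed on $\Sigma(\cF)$, with $X,X_u,X_*$ independent. Put
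\[
f(z)=\Prob(X+qX_u+qX_*=z)=\int_{-1/2}^{1/2}\varphi_X(\theta)\varphi_{X_u}(q\theta)\varphi_{X_*}(q\theta)e^{-2\pi iz\theta}\,d\theta .
\]
This is supported on $\Sigma(\cD_u)$. Write $f=f_1+f_2$, where $f_1$ is the contribution of $|\theta|\le e^H/(2R)$.

For $e^H/(2R)<|\theta|\le1/Q$ we have $|\theta X_u^\circ|<1/2$. So Lemma \ref{average} and \eqref{spread} give $\sum_{Q<q\le2Q}|\varphi_{X_u}(q\theta)|^2\ll\varepsilon Q$. For larger $|\theta|$ we use Lemma \ref{minor}. Since $\int_{-1/2}^{1/2}|\varphi_X|^2\le B/R$, Parseval's identity gives
\[
\sum_{Q<q\le2Q}\ \sum_zf_2(z)^2\ll\varepsilon QB/R .
\]
It is therefore typical that
\begin{equation}\label{ftwo}
\sum_zf_2(z)^2\le\varepsilon B^2/R\qquad\text{for all }u\in\cU .
\end{equation}

The values of $f$ on $[0,\ell R/2]$ sum to $1$. By \eqref{ftwo} and Cauchy--Schwarz, $f_1(z_1)\ge1/(\ell R)$ for some $z_1$ in this interval. Regard $f_1$ as a function of a real variable, and substitute $\theta=\xi/(qV_u)$. By \eqref{sobolev} and Cauchy--Schwarz,
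\[
f_1'\ \ll\ R^{-2}\int_{|\xi|\le e^H}|\xi\,\varphi_{X_u}(\xi/V_u)|\,d\xi\ \ll\ L^{1/2000}R^{-2}.
\]
Thus $f_1\ge1/(2\ell R)$ on $I_u=[z_1,z_1+\eta R]$. By \eqref{ftwo}, $f$ vanishes at no more than $4\ell^2\varepsilon B^2R\le\sqrt\varepsilon\,|I_u|$ integers of $I_u$.
\end{proof}

\subsection{A near miss}\label{miss}

The interval $[L^{1/2},L^{2/3}]$ contains at least $\ell/(96\log\ell)-1$ disjoint ranges $[\Lambda,\Lambda K^8)$ with $\Lambda/L^{1/2}$ a power of $K^8$. By \eqref{narrow}, one of them contains no $L_i$ with $i$ narrow. Fix such a $\Lambda$.

Let $i_0,i_1,i_2$ be the first indices at which $L_i$ is at least $\Lambda$, $\Lambda K^5$, $\Lambda K^7$ respectively. Apply Lemma \ref{fill} at $i_0$, and put $T=m_{i_0+1}$. Then $\Lambda\le\log T\le7\Lambda$ and $R_u\le T$.

By \eqref{double} and \eqref{carry},
\[
\gamma(m_{i_1})\ge\exp(-3\Lambda K^5),\qquad \gamma(m_{i_2})\le G\exp(-\Lambda K^6/2).
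\]
As $i_2\le K$, some $i\in[i_1,i_2)$ satisfies
\[
\frac{p_{i+1}j_i}{j_{i+1}}=\frac{\gamma(m_i)}{\gamma(m_{i+1})}\ge\exp(\Lambda K^4).
\]
Fix this $i$. Put $m=m_i$, and let $P<p_{i+1}\le2P$ and $J\le j_i<2J$. Then
\begin{equation}\label{PJ}
\log P\ge\Lambda K^4/3,\qquad PJ\le Gm .
\end{equation}

Let $\cX$ be the set of integers $y\in(P,2P]$ such that
\begin{itemize}
\item[(i)] $0\le yj-s\le4PJ\exp(-\Lambda K^4)$ for some $j\in U(m)\cap[J,2J)$ and $s\in S(m)$;
\item[(ii)] $yj\notin S(m)$ for all $j\in U(m)$.
\end{itemize}
Then $p_{i+1}\in\cX$. Indeed, (i) follows from \eqref{carry}, and (ii) follows from \eqref{rec} because $m_{i+1}$ is not $\alpha$-pseudoperfect.

\begin{prop}\label{porous}
We have $\#\cX\ll P/\sqrt B$.
\end{prop}

This proposition implies Theorem \ref{upper}. The set $\cX$ depends only on $m,P,J,\Lambda$. Let $\cQ(m)$ consist of the primes in all those sets $\cX$ attached to $m$ which obey the stated bound. It has weight $O(L^3/\sqrt B)$. Every $n$ not yet discarded has $p_{i+1}\in\cQ(m_i)$ for some $i$, so these $n$ are negligible by Lemma \ref{rare}.

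\subsection{Moving the intervals to the right scale}

By Lemmas \ref{dense} and \ref{remainder}, $m/T$ is $T^2$-dense. If $J\ge T^{100}$, put $\Pi^*=PJ/T^3$. Otherwise put $\Pi^*=PJ/T^{3+200h}$, where the integer $h\in[0,K]$ is chosen so that no prime factor of $m$ lies in $(\Pi^*/T^{200},\Pi^*]$. In both cases $1\le\Pi^*\le m/T$, by \eqref{PJ}.

Let $\Pi$ be the largest divisor of $m/T$ up to $\Pi^*$, so that $\Pi\ge\Pi^*/T^2$. Write
\[
\Pi=q_1\cdots q_r\quad(q_1<\dots<q_r),\qquad \Pi_a=q_{a+1}\cdots q_r,\qquad Y=PJ/\Pi .
\]
Then $Y\ge T^3$ and $\log Y\ll K\Lambda$, while $\log q_r\ge(\log\Pi)/K\ge\Lambda K^3/4$. Hence
\begin{equation}\label{Ysize}
B\le Y,\qquad Y^{100}\le q_r\le2P,
\end{equation}
and the two cases in the choice of $\Pi^*$ give
\begin{equation}\label{cases}
J\ge Y^{20}\qquad\text{or}\qquad q_r<P/Y .
\end{equation}

Lemma \ref{cover} applies to each $q_a$. Let $\cF_a$ be the set it provides, and let $w_a$ be the corresponding value of $W_i$. With $w_{r+1}=1$ we have $B^4w_{a+1}\le w_a\le B^{4K+4}$.

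Fix $u\in\cU$, and put
\[
\rho=\rho_u=\Pi R_u,\qquad \cG=\Pi\cD_u\cup\Pi_1\cF_1\cup\dots\cup\Pi_r\cF_r\subset\Div(m).
\]
The union is disjoint: $q_a$ divides no element of $\Pi_a\cF_a$, and it divides every element of the sets to its left. Also $s(\cG)\le2\ell\rho$ and $PJ/Y\le\rho\le PJ/T^2$.

\begin{lem}\label{digits}
There are a set $\Omega_0$ of at most $|I_u|/B$ integers and, for $1\le a\le r$, a union $\Omega_a$ of at most $q_a/B$ arcs $[c/q_a,(c+1)/q_a)$ of $\mathbb{R}/\mathbb{Z}$ with $c\in\mathbb{Z}$, having the following property. If an integer $z\in\Pi I_u$ is not in $\Sigma(\cG)$, then
\begin{equation}\label{fail}
\lfloor z/\Pi\rfloor\in\Omega_0,\qquad\text{or}\qquad z/(q_a\Pi_a)\in\Omega_a\ \text{ for some }1\le a\le r .
\end{equation}
\end{lem}
\begin{proof}
Put $z_r=z$. For $a=r,\dots,1$, try to choose $f_a\in\Sigma(\cF_a)$ with $f_a\equiv z_a\pmod{q_a}$, and put $z_{a-1}=(z_a-f_a)/q_a$. By induction,
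\[
0\le z/\Pi_a-z_a\le2w_{a+1}.
\]
If all the choices succeed and $z_0\in\Sigma(\cD_u)$, then $z=\Pi z_0+\sum_a\Pi_af_a\in\Sigma(\cG)$.

If the choice at $a$ fails, then $z_a$ lies in one of at most $q_aB^2/w_a$ classes modulo $q_a$. This confines $z/(q_a\Pi_a)$ to at most $(2w_{a+1}+1)q_aB^2/w_a\le q_a/B$ arcs.

If $z_0\notin\Sigma(\cD_u)$, then by Lemma \ref{fill} there are at most $\sqrt\varepsilon\,|I_u|+2w_1+1$ possibilities for $z_0$. Each allows at most $2w_1+1$ values of $\lfloor z/\Pi\rfloor$. The total is at most $|I_u|/B$.
\end{proof}

\subsection{Holes in $\cX$}

\begin{lem}\label{hole}
Let $y_0\in\cX$ and $u\in\cU$. There is an interval $\cI\subset[y_0-3\ell\rho/J,\,y_0+3\ell\rho/J]$, of length $N\ge\eta\rho/(6J)$, such that $\#(\cX\cap\cI)\ll KN/B$.
\end{lem}
\begin{proof}
Let $j_0$ and $s$ be as in (i) for $y_0$. Write $s=s_0+s_1$, where $s_1\in\Sigma(\cG)$ and $s_0\in\Sigma(\Div(m)\setminus\cG)$. Then
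\[
s_0+\Sigma(\cG)\subset S(m),\qquad 0\le y_0j_0-s_0\le3\ell\rho .
\]
Let $\cI$ be the set of real $y$ such that $yj_0-s_0$ lies in the middle third of $\Pi I_u$. It is located as claimed, it lies in $[P/2,3P]$, and its length is
\[
N=\frac{\eta\rho}{3j_0}\ge\frac{\eta\rho}{6J}\ge\frac{2P}{Y}.
\]

We next allow $j_0$ to vary. Put $W=\eta\rho/(10P)$, which is less than $J/2$ and less than $m$. Take $\cF$ from Lemma \ref{fat} for $m$ and $W$. In a sum of proper divisors which witnesses $j_0\in U(m)$, we are free to change which elements of $\cF$ are used. This gives a set $\cJ\subset U(m)$ of integers within $W$ of $j_0$, with
\begin{equation}\label{options}
\#\cJ\ge W/B\ge\Pi/P=J/Y .
\end{equation}

For $j\in\cJ$ and $y\in\cI$ we have $|y(j-j_0)|\le3PW<\eta\rho/3$, so $z=yj-s_0$ lies in $\Pi I_u$. If moreover $y\in\cX$, then $z\notin\Sigma(\cG)$ by (ii), and \eqref{fail} holds. So it suffices to find one $j\in\cJ$ for which each of the $r+1$ alternatives in \eqref{fail} holds for only $O(N/B)$ integers $y\in\cI$.

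For every $j\in\cJ$, the first alternative holds for at most $(\Pi/j+1)\#\Omega_0\ll N/B$ integers $y$.

Now let $1\le a\le r$, and write $q=q_a$ and $D=q\Pi_a$. Summing Fej\'er kernels centred on the arcs of $\Omega_a$, we obtain a nonnegative trigonometric polynomial $g$ of degree less than $q$ with
\[
g\ge1\text{ on }\Omega_a,\qquad \hat g(0)\ll1/B,\qquad \sum_h|\hat g(h)|^2\ll1 .
\]
Majorize $\cI$ by a translate of $\psi(y/N)$ and apply Poisson summation. The number of integers $y\in\cI$ with $(yj-s_0)/D\in\Omega_a$ is then
\[
\ll N/B+N\Theta_a(j),\qquad\text{where}\quad\Theta_a(j)=\sum_{\substack{0<h<q\\ \|hj/D\|\le1/N}}|\hat g(h)| .
\]
We claim that
\begin{equation}\label{theta}
\sum_{\substack{J/2\le j\le3J\\ q_r\nmid j}}\Theta_a(j)\ \ll\ J/Y^9 .
\end{equation}

\begin{enumerate}
\item Suppose $a<r$. We have $D/N\le\Pi/N<J/4$. So $\|hj/D\|\le1/N$ means that $|hj-vD|\le D/N$ for some integer $v$ with $1\le v\le4hJ/D$. For a given $h$, the number of such $j$ is at most
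\[
\frac{4hJ}{D}\left(\frac{2D}{Nh}+1\right)\ll\frac JN+\frac J{q_r}.
\]
As $\sum_h|\hat g(h)|\ll\sqrt q$, the left side of \eqref{theta} is $\ll JY/\sqrt P+J/\sqrt{q_r}$. This suffices by \eqref{Ysize}.

\item Suppose $a=r$, so that $D=q$. If $q<N$, then every $\Theta_r(j)$ in \eqref{theta} is an empty sum. Otherwise $J\ge Y^{20}$ by \eqref{cases}, and each pair $(h,j)$ which occurs satisfies $hj\equiv v\pmod q$ with $0<|v|\le q/N\le Y$. For a given $v$, the map $j\mapsto h$ takes $O(\min(J,q))$ values, each $O(J/q+1)$ times. By Cauchy--Schwarz, the left side of \eqref{theta} is
\[
\ll Y(J/q+1)\min(J,q)^{1/2}\ll\frac{YJ}{\min(J,q)^{1/2}}\le\frac J{Y^9}.
\]
\end{enumerate}

This proves \eqref{theta}. Hence only $O(KJ/Y^8)$ integers $j\in[J/2,3J]$ are multiples of $q_r$ or have $\Theta_a(j)>1/Y$ for some $a$. By \eqref{options}, some $j\in\cJ$ is not among them. Since $Y\ge B$, this $j$ has the required property.
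\end{proof}

\begin{proof}[Proof of Proposition \ref{porous}]
Choose $u_1<\dots<u_F$ in $\cU$, with $F=\lfloor L^{1/6}\rfloor$, whose consecutive differences are at least $\ell$. Put $h_\nu=10\ell\rho_{u_\nu}/J$. Then $1\le h_\nu\le P$ and $h_{\nu+1}\le h_\nu/L$. Let $\delta_\nu h_\nu$ be the largest number of elements of $\cX$ in a closed interval of length $h_\nu$.

Every such interval contains a subinterval of length at least $\eta h_\nu/(60\ell)$ with only $O(Kh_\nu/B)$ elements of $\cX$. Indeed, if $\cX$ misses the central two fifths of the interval, then that part will do. If not, apply Lemma \ref{hole} to a point of $\cX$ there.

Covering the rest by intervals of length $h_{\nu+1}$, we obtain
\[
\delta_\nu\le\left(1-\frac{\eta}{60\ell}+\frac2L\right)\delta_{\nu+1}+O\left(\frac KB\right).
\]
As $\delta_F\le2$, it follows that
\[
\delta_1\ll\exp\left(-\frac{\eta F}{100\ell}\right)+\frac{FK}{B}\ll B^{-1/2}.
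\]
Thus $\#\cX\ll\delta_1P\ll P/\sqrt B$.
\end{proof}

As explained in Section \ref{miss}, Theorem \ref{upper} follows.

\section{Proof of Theorem \ref{count}}\label{proofcount}

Let $\mathcal{M}$ be the set of pseudoperfect numbers or the set of nondeficient numbers. Put $y=\exp(\sqrt L)$, and let $\Delta$ be the weight of the primitive members of $\mathcal{M}$ exceeding $y$. Partial summation, with Theorem \ref{upper} in the first case and \eqref{erdos} in the second, gives
\[
\Delta\ll\exp(-c\ell^2/\log\ell)
\]
for some $c>0$.

Let $\mathcal{M}_y\subset\mathcal{M}$ be the set of $n$ whose $y$-smooth part lies in $\mathcal{M}$. Its density is
\[
\delta_y=\prod_{p\le y}\left(1-\frac1p\right)\sum_{\substack{m\in\mathcal{M}\\ m\ y\text{-smooth}}}\frac1m .
\]
Every element of $\mathcal{M}\setminus\mathcal{M}_y$ is a multiple of a primitive member exceeding $y$. So this difference has at most $\Delta x$ elements up to $x$, and the density of $\mathcal{M}$ is $\delta_y+O(\Delta)$.

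By the fundamental lemma of the sieve \cite{HaRi}, the number of $n\le x$ with a given $y$-smooth part $m\le\sqrt x$ is
\[
\frac xm\prod_{p\le y}\left(1-\frac1p\right)\left(1+O\big(e^{-\sqrt L/5}\big)\right).
\]
The number of $y$-smooth integers up to $v\ge y$ is $O(v\exp(-\log v/(2\log y)))$, by Theorem 9.5 of \cite{DeKLu}. Hence the $y$-smooth $m>\sqrt x$ have weight $O(e^{-\sqrt L/5})$. Thus $\mathcal{M}_y$ has $\delta_yx+O(xe^{-\sqrt L/5})$ elements up to $x$.

This proves the asymptotic formula for both choices of $\mathcal{M}$. Subtracting one from the other gives the formula for weird numbers. \qed

\end{document}
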